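\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\adim}{\operatorname{adim}}

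\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Affine discs and Nevanlinna--Pick quotients]{Affine discs and boundary representations of complete Nevanlinna--Pick quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quotients of multiplier algebras of regular unitarily invariant complete Nevanlinna--Pick spaces for which the identity representation is not a boundary representation. This happens only for the Drury--Arveson space, and only for quotients that live on a single affine disc. In dimension greater than one, the same quotients are characterized by the Gelfand transform being merely isometric, and also by the equality of the norm and the essential norm. The ideal is an arbitrary weak-$*$ closed one, and need not have any zeros. This strengthens the main theorem of Clou\^atre and Timko on the subject, answers a question they raised, and extends a theorem of Kojin. We also find all quotients of the Drury--Arveson space that satisfy von Neumann's inequality on the ball, and give applications to hyperrigidity.
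\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Let $\theta$ be an inner function on the unit disc $\bD$, and let $S_\theta$ be the compression of the unilateral shift to $H^2\ominus\theta H^2$. Assume that this space has dimension at least two. One of the first computations in the theory of the non-commutative Choquet boundary concerns the norm-closed unital algebra generated by $S_\theta$. Arveson \cite{arveson1969},\cite{arveson1972} found that the identity representation is a boundary representation for it, except when the spectrum of $S_\theta$ contains the unit circle $\bT$. In the latter case the algebra is a copy of the disc algebra. The weak-$*$ closed algebra $H^\infty/\theta H^\infty$ admits no such exception: it contains non-zero compact operators \cite{MN}, and it is never a uniform algebra \cite{clouatre2015}.

The same questions can be asked on the unit ball $\bB_d\subset\bC^d$. There, the Hardy space is replaced by the Drury--Arveson space $H^2_d$, or more generally by a regular unitarily invariant complete Nevanlinna--Pick space $\cH$, such as the Dirichlet space. A proper weak-$*$ closed ideal $\fa$ of the multiplier algebra $\M(\cH)$ determines the space $\cH_\fa=\cH\ominus[\fa\cH]$. Compressing the coordinate functions to it gives a $d$-tuple $Z_\fa=(\fz_1,\ldots,\fz_d)$, which generates a norm-closed unital algebra $\A_\fa$. Compressing all multipliers gives an algebra $\M_\fa\cong\M(\cH)/\fa$. Kennedy and Shalit \cite{KS},\cite{KScorr} discovered that the boundary representations of such algebras are tied to the essential normality of $Z_\fa$.

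Our starting point is the main theorem of Clou\^atre and Timko \cite[Theorem 1.1]{CT}. It states that if $\cH$ is \emph{maximal} (that is, its kernel is unbounded) and $\dim\cH_\fa>1$, then the identity representation fails to be a boundary representation for $\A_\fa$ exactly when the Gelfand transform of $\A_\fa$ is completely isometric. The theorem does not say for which ideals this occurs. The zero ideal was treated in \cite{arveson1998},\cite{CH}. Further cases were settled in \cite{KScorr} and \cite[Sections 5 and 6]{CT}, assuming that $\fa$ is homogeneous, or has small support on the sphere, or has a suitable zero in the ball, or that $\cH$ is not maximal. For $\M_\fa$, only one implication of the equivalence is obtained in \cite{CT}. It is also shown there that, when $\fa$ has an isolated zero and $\dim\cH_\fa>1$, the Gelfand transform of $\M_\fa$ is not isometric, and the question of what happens for general ideals is raised.

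The closest subsequent work that we know of is due to Kojin \cite{kojin}. He proved that the Hardy space is essentially the only complete Nevanlinna--Pick space of dimension greater than one whose multiplier algebra has an isometric Gelfand transform. He also noted that the same hypothesis on the norm-closed algebra forces the space to be a restriction of the Hardy space. These results apply to the vanishing ideals of subsets of the ball. The proof rests on a two-point extremal problem, so it is not available for ideals without zeros, such as the analogues of those generated by singular inner functions. It also does not address essential norms.

Here we treat all ideals, and show that the only exceptions are copies of the one-variable ones. By an \emph{affine disc} we mean a non-empty intersection $D$ of $\bB_d$ with a complex affine line. We write $\partial D$ for its boundary circle, and $\fv_D$ for the ideal of multipliers vanishing on $D$. The \emph{support} $\supp\fa$ consists of the points $(\chi(\fz_1),\ldots,\chi(\fz_d))$, where $\chi$ is a character of $\M_\fa$. We call the pair $(\cH,\fa)$ \emph{exceptional} if $\cH=H^2_d$ and there is an affine disc $D$ such that
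\[
 \fv_D\subset\fa\quad\text{and}\quad\partial D\subset\supp\fa .
\]
The following is our main result. Maximality is not assumed.

\begin{theorem}\label{T:main1}
Let $\cH$ be a regular unitarily invariant complete Nevanlinna--Pick space on $\bB_d$, and let $\fa\subset\M(\cH)$ be a weak-$*$ closed ideal with $\dim\cH_\fa>1$. Let $\B$ be either $\A_\fa$ or $\M_\fa$. Then, the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The Gelfand transform of $\B$ is isometric.
\item The Gelfand transform of $\B$ is completely isometric.
\item The $\rC^*$-envelope of $\B$ is commutative.
\item The identity representation of $\rC^*(\B)$ is not a boundary representation for $\B$.
\item The norm and the essential norm agree on $\B$.
\item In the case $\B=\A_\fa$: the pair $(\cH,\fa)$ is exceptional.

\noindent In the case $\B=\M_\fa$: we have $\cH=H^2_d$ and $\fa=\fv_D$ for some affine disc $D$.
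\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{CT} is the equivalence of (ii), (iii) and (iv) for $\B=\A_\fa$ and maximal $\cH$. The new content lies in the classification (vi), and in the fact that the scalar conditions (i) and (v) are already sufficient.

Let us explain how the paper is arranged. Section \ref{S:OA} records the implications among (i)--(v) that hold for general reasons. In Section \ref{S:quot}, we realize $\cH_\fa$ as a \emph{quotient module} of $H^2_m$ with $1\leq m\leq\infty$, that is, as a non-zero closed co-invariant subspace $\Q$. Most of our work takes place in this larger class, which includes every separable normalized complete Nevanlinna--Pick space. If $T=(T_i)$ is the compressed shift on $\Q$, we define the \emph{affine dimension} of $\Q$ as
\[
 \adim\Q=\dim\spn\{I,T_1,T_2,\ldots\}-1 .
\]
In Section \ref{S:UEP}, we show that a strong form of the unique extension property holds as soon as this number exceeds one (Theorem \ref{T:ucp}).

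\begin{theorem}\label{T:main2}
If $\adim\Q\geq2$, then the identity is the only unital completely positive map $B(\Q)\to B(\Q)$ that fixes each $T_i$.
\end{theorem}

The scalar conditions are harder to exploit, since they do not provide a completely positive map. They are the subject of Section \ref{S:scalar}, where we use inner-outer factorization in the full Fock space to build a substitute, one vector at a time. We say that $\Q$ is a \emph{jet module} if there are scalars $\lambda_i$ such that $(T_i-\lambda_iI)(T_j-\lambda_jI)=0$ for all $i,j$. Corollaries \ref{C:gap} and \ref{C:vN} give the following.

\begin{theorem}\label{T:main3}
Let $\Q$ be a quotient module of $H^2_m$, where $1\leq m\leq\infty$.
\begin{enumerate}[{\rm (i)}]
\item If $\adim\Q\geq2$, then there is a scalar polynomial $p$ such that $\|p(T)\|$ exceeds both the spectral radius and the essential norm of $p(T)$.
\item The inequality $\|p(T)\|\leq\sup_{z\in\bB_m}\|p(z)\|$ holds for all scalar polynomials if and only if $\adim\Q\leq1$ or $\Q$ is a jet module. It holds for all matrix polynomials if and only if $\adim\Q\leq1$.
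\end{enumerate}
\end{theorem}

In Section \ref{S:class} we prove Theorem \ref{T:main1}, along with a version for arbitrary quotient modules. One consequence is that, apart from the Hardy space, the $\rC^*$-envelope of the multiplier algebra of \emph{any} separable normalized complete Nevanlinna--Pick space is the $\rC^*$-algebra generated by the multipliers (Corollary \ref{C:allCNP}). For maximal $\cH$, we then list all boundary representations for $\A_\fa$ and make the hyperrigidity criterion of \cite[Theorem 1.2]{CT} explicit (Corollary \ref{C:hyper}).

\begin{theorem}\label{T:main4}
Let $\cH$ be a maximal regular unitarily invariant complete Nevanlinna--Pick space, and let $\fa\subset\M(\cH)$ be a proper weak-$*$ closed ideal. Then, $\A_\fa$ is hyperrigid if and only if $Z_\fa$ is essentially normal and $(\cH,\fa)$ is not exceptional.
\end{theorem}

In particular, hyperrigidity and essential normality are equivalent for every ideal when $\cH\neq H^2_d$. Proofs of the Arveson--Douglas essential normality conjecture have recently appeared in the preprints \cite{BD},\cite{DFT1}, and the case of arbitrary polynomial ideals is treated in \cite{DFT2}. We combine the last of these with Theorem \ref{T:main4} in Corollary \ref{C:poly}. Nothing else in the paper depends on these preprints.

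\section{Gelfand transforms, essential norms and boundary representations}\label{S:OA}

Our reference for completely positive maps is \cite{paulsen}. Given an operator $A$ on a Hilbert space $\E$, we write $\sigma(A)$ for its spectrum, $r(A)$ for its spectral radius, and $\|A\|_e$ for its distance to the compact operators. For $x,y\in\E$, we let $x\otimes y$ be the operator $g\mapsto\ip{g,y}x$.

Let $\B\subset B(\E)$ be a unital subspace. A unital $*$-representation $\pi$ of $\rC^*(\B)$ has the \emph{unique extension property} if no other unital completely positive map on $\rC^*(\B)$ agrees with $\pi$ on $\B$. The irreducible representations with this property are the \emph{boundary representations} for $\B$. If all unital $*$-representations have it, then $\B$ is \emph{hyperrigid} \cite{arveson2011}. Every boundary representation factors through the $\rC^*$-envelope $\rC^*_e(\B)$. In particular, $\rC^*_e(\B)\cong\rC^*(\B)$ when the identity representation is a boundary representation.

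If $\B$ is a norm-closed unital commutative algebra, then its Gelfand transform is isometric precisely when $\|A\|=r(A)$ for all $A\in\B$. This property therefore passes to closed unital subalgebras.

\begin{lemma}\label{L:general}
Let $\dim\E>1$, and let $\B\subset B(\E)$ be a norm-closed unital commutative algebra such that $\rC^*(\B)$ contains the compact operators. Then, statements {\rm (i)--(v)} of Theorem \ref{T:main1} satisfy
\[
 {\rm (i)}\Leftarrow{\rm (ii)}\Leftrightarrow{\rm (iii)}\Rightarrow{\rm (iv)}\Rightarrow{\rm (v)}.
\]
\end{lemma}
\begin{proof}
The first implication is trivial, and (ii) $\Leftrightarrow$ (iii) is \cite[Theorem 2.4]{CT}. If (iv) fails, then $\rC^*_e(\B)\cong\rC^*(\B)$ is not commutative, so (iii) fails. Finally, by Arveson's boundary theorem \cite[Theorem 2.1.1]{arveson1972}, statement (iv) holds if and only if the quotient map by the compact operators is completely isometric on $\B$.
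\end{proof}

\section{Quotient modules and their affine dimension}\label{S:quot}

\subsection{Quotient modules of the Drury--Arveson space}\label{SS:DA}
Fix $1\leq m\leq\infty$. When $m=\infty$, we interpret $\bC^m$ as $\ell^2$. Polynomials involve finitely many variables, and infinite sums of operators are taken in the strong operator topology. A tuple $t=(t_i)$ of $m$ elements of a unital $\rC^*$-algebra is a \emph{row contraction} if $\sum_{i\leq n}t_it_i^*\leq1$ for every finite $n$. In that case,
\begin{equation}\label{Eq:row}
 \Big\|\sum_ic_it_i\Big\|\leq\|c\|\quad\text{for every finitely supported }c\in\bC^m.
\end{equation}

The Drury--Arveson space $H^2_m$ has reproducing kernel $(1-\ip{z,w})^{-1}$ on the open unit ball $\bB_m\subset\bC^m$. The monomials form an orthogonal basis. The operators $M_i$ of multiplication by $z_i$ satisfy $I-\sum_iM_iM_i^*=1\otimes1$, that is,
\begin{equation}\label{Eq:gleason}
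 \sum_i\|M_i^*g\|^2=\|g\|^2-|g(0)|^2,\quad g\in H^2_m.
\end{equation}
We will often use the identity
\[
 \partial_ig(0)=\ip{g,z_i}=(M_i^*g)(0),
\]
and we write $\nabla g(0)=(\partial_ig(0))_i$. For a subspace $\N\subset H^2_m$, we put $\N_0=\{g\in\N:g(0)=0\}$.

A \emph{quotient module} is a non-zero closed subspace $\Q\subset H^2_m$ that is invariant under every $M_i^*$. Throughout, we use the notation
\[
 T_i=P_\Q M_i|_\Q,\quad T=(T_i),\quad\xi=P_\Q1 .
\]
Then $T$ is a commuting row contraction, $T_i^*=M_i^*|_\Q$, and
\begin{equation}\label{Eq:defect}
 I-\sum_iT_iT_i^*=\xi\otimes\xi .
\end{equation}
We let $\cL_\Q=\spn\{I,T_1,T_2,\ldots\}$, so that $\adim\Q=\dim\cL_\Q-1$. We denote by $\A_\Q$ and $\M_\Q$ the unital algebras generated by $T$ that are closed in the norm and in the weak-$*$ topology, respectively.

\begin{lemma}\label{L:basic}
Let $\Q$ be a quotient module.
\begin{enumerate}[{\rm (i)}]
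\item The vector $\xi$ is cyclic for $T$ and separating for the commutant of $T$. In particular, $\adim\Q+1\leq\dim\Q$, and $\adim\Q=0$ only if $\dim\Q=1$.
\item The $\rC^*$-algebra $\rC^*(\A_\Q)$ is irreducible.
\item If $\adim\Q\geq2$, then $\Q_0$ contains two functions whose gradients at $0$ are linearly independent.
\item The operators $G_n=\sum_{i>n}T_iT_i^*$ decrease strongly to $0$, and $T_jG_nT_j^*\leq G_n$ for all $j$ and $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $p(T)\xi=P_\Q p$ for every polynomial $p$, so $\xi$ is cyclic. The other claims follow from this.

(ii) An orthogonal projection $P$ commuting with $T$ commutes with $\xi\otimes\xi$ by \eqref{Eq:defect}. Hence $P\xi$ is $0$ or $\xi$, and $P$ is $0$ or $I$ by (i).

(iii) Choose $i,j$ such that $I,T_i,T_j$ are linearly independent. By (i), so are $\xi,T_i\xi,T_j\xi$. Therefore, $g\mapsto(g(0),\partial_ig(0),\partial_jg(0))$ maps $\Q$ onto $\bC^3$.

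(iv) The first claim is clear. By commutativity, $T_jG_nT_j^*=\sum_{i>n}T_i(T_jT_j^*)T_i^*\leq G_n$.
\end{proof}

\subsection{Complete Nevanlinna--Pick spaces and ideals}\label{SS:CNP}
By \cite{AM}, a separable Hilbert function space $\cH$ on a set $\Omega$ is a normalized complete Nevanlinna--Pick space precisely when its kernel has the form
\[
 k(x,y)=\frac1{1-\ip{\beta(x),\beta(y)}}
\]
for some map $\beta=(\beta_i):\Omega\to\bB_m$ that vanishes at some point. Sending $k_x$ to the kernel function of $H^2_m$ at $\beta(x)$ defines an isometry $U:\cH\to H^2_m$ with $UM_{\beta_i}^*=M_i^*U$. Thus, $U$ identifies any non-zero closed subspace that is co-invariant for the multipliers with a quotient module, in such a way that the compression of $M_{\beta_i}$ becomes $T_i$. Every multiplier of $\cH$ has the form $\psi\circ\beta$ with $\psi\in\M(H^2_m)$, and the polynomials are weak-$*$ dense in $\M(H^2_m)$. Hence $\M(\cH)$ is identified with $\M_{U\cH}$.

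The space $\cH$ is a \emph{regular unitarily invariant complete Nevanlinna--Pick space} if $\Omega=\bB_d$ with $d<\infty$ and
\[
 k(z,w)=\sum_{n=0}^\infty a_n\ip{z,w}^n=\frac1{1-\sum_{n=1}^\infty b_n\ip{z,w}^n},
\]
where $a_n>0$, $b_n\geq0$ and $a_n/a_{n+1}\to1$. Note that $b_1=a_1>0$. The space is \emph{maximal} if $\sum_nb_n=1$. For these kernels, we take the components of $\beta$ to be the monomials
\[
 \Big(b_{|\alpha|}\frac{|\alpha|!}{\alpha!}\Big)^{1/2}z^\alpha,\quad\text{where }|\alpha|\geq1\text{ and }b_{|\alpha|}>0 .
\]
For $\cH=H^2_d$, the map $\beta$ is then the identity. Every multiplier of $\cH$ is the pointwise and weak-$*$ limit of its Fej\'er means, which form a bounded sequence of polynomials in $\M(\cH)$.

Let $\fa\subset\M(\cH)$ be a proper weak-$*$ closed ideal. We need the following facts from \cite[Section 3.3]{CT}. The space $\cH_\fa$ is non-zero. The map $\psi\mapsto\psi(Z_\fa)=P_{\cH_\fa}M_\psi|_{\cH_\fa}$ is a weak-$*$ continuous homomorphism with kernel $\fa$. Its range $\M_\fa$ equals its own commutant, and so it is weak-$*$ closed and inverse closed. Since $b_1>0$, it follows that for $\Q=U\cH_\fa$ we may identify
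\begin{equation}\label{Eq:ident}
 \A_\Q=\A_\fa,\quad\M_\Q=\M_\fa,\quad\cL_\Q=\bC I+\spn\{Z_\fa^\alpha:|\alpha|\geq1,\ b_{|\alpha|}>0\}.
\end{equation}

\subsection{Affine dimension one}\label{SS:one}
A \emph{disc embedding} is a map $\iota:\bC\to\bC^m$ of the form
\[
 \iota(w)=\mu+w\nu,\quad\text{where }\nu\neq0,\quad\ip{\mu,\nu}=0,\quad\|\mu\|^2+\|\nu\|^2=1 .
\]
The affine discs are exactly the sets $D=\iota(\bD)$, and $\partial D=\iota(\bT)$. For an operator $S$, we write $\iota(S)=(\mu_iI+\nu_iS)_i$.

From now on we allow $\theta=0$ in the notation $S_\theta$, so that $S_0$ is the unilateral shift. We recall some classical facts \cite{NF},\cite{sarason}. A contraction $S$ such that $I-SS^*$ has rank one and $S^{*n}\to0$ strongly is unitarily equivalent to $S_\theta$, where $\theta$ is zero or inner. The operator $S_\theta$ is unitary modulo the compact operators, and $\sigma(S_\theta)\cap\bD$ is the zero set of $\theta$. The $H^\infty$-functional calculus of $S_\theta$ is weak-$*$ continuous, its kernel is $\theta H^\infty$, and its range is the weak-$*$ closed unital algebra generated by $S_\theta$.

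\begin{lemma}\label{L:disc}
Let $\Q$ be a quotient module.
\begin{enumerate}[{\rm (i)}]
\item If $\adim\Q=1$, then $T=\iota(S)$ for some disc embedding $\iota$ and some $S\in B(\Q)$.
\item If $T=\iota(S)$ for a disc embedding $\iota$, then $\cL_\Q=\spn\{I,S\}$, and $S$ is unitarily equivalent to $S_\theta$ for some $\theta$ that is zero or inner.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $j$ such that $T_j$ is not a scalar, and write $T_i=x_iI+y_iT_j$ for each $i$. The two coefficient functionals on $\cL_\Q$ are bounded, so $x,y\in\bC^m$ by \eqref{Eq:row}. Note that $y\neq0$. Write $x=\mu+sy$ with $\mu\perp y$ and $s\in\bC$, and put $A=T_j+sI$. Then $T_i=\mu_iI+y_iA$, and
\[
 I\geq\sum_iT_iT_i^*=\|\mu\|^2I+\|y\|^2AA^*.
\]
Since $A\neq0$, we have $\|\mu\|<1$. Let $c=(1-\|\mu\|^2)^{1/2}/\|y\|$, and take $\nu=cy$ and $S=A/c$.

(ii) The first claim holds because $\nu\neq0$. For $Y\in B(\Q)$, put
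\[
 \Psi(Y)=\sum_iT_iYT_i^*=\|\mu\|^2Y+\|\nu\|^2SYS^*.
\]
By \eqref{Eq:defect}, we have $\|\nu\|^2(I-SS^*)=\xi\otimes\xi$. Thus $S$ is a contraction and $I-SS^*$ has rank one. Let $Y$ be the strong limit of the decreasing sequence $S^nS^{*n}$. Then $\Psi(Y)=Y$, so that $0\leq Y\leq\Psi^n(I)$ for all $n$. Now $\Psi^n(I)$ is the compression to $\Q$ of the projection onto the closed span of the monomials of degree at least $n$. Hence $Y=0$, which means that $S^{*n}\to0$ strongly.
\end{proof}

\section{The unique extension property in affine dimension at least two}\label{S:UEP}

In this section we prove Theorem \ref{T:main2}. The mechanism is that commutativity leaves no room for a non-trivial extension once two independent directions are present. We owe this idea to Richter and Sundberg's study of extremal tuples (see \cite{RS} for that theory). To the best of our knowledge, it was they who observed that a commuting row contraction with defect $u\otimes u$ is extremal when $u,T_1u,\ldots,T_du$ span a space of dimension at least three. For use in Section \ref{S:scalar}, we need a version in which the subspace is not co-invariant.

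\begin{lemma}\label{L:key}
Let $R=(R_i)$ be a commuting tuple of operators on a Hilbert space $\E$, let $X:H^2_m\to\E$ be linear, and let $\N\subset H^2_m$ be a subspace. Assume that
\[
 M_i^*g\in\N\quad\text{and}\quad R_i^*Xg=XM_i^*g
\]
for all $g\in\N_0$ and all $i$. If $\N_0$ contains two functions whose gradients at $0$ are linearly independent, then $R_i^*Xg=XM_i^*g$ for all $g\in\N$ and all $i$.
\end{lemma}
\begin{proof}
The map $R_i^*X-XM_i^*$ vanishes on $\N_0$, so there is $\eta_i\in\E$ such that
\[
 R_i^*Xg=XM_i^*g+g(0)\eta_i,\quad g\in\N .
\]
For $g\in\N_0$, we apply this to $M_j^*g\in\N$ and find
\[
 R_i^*R_j^*Xg=R_i^*XM_j^*g=XM_i^*M_j^*g+\partial_jg(0)\eta_i .
\]
Both $R$ and $(M_i)$ are commuting tuples, so $\partial_jg(0)\eta_i=\partial_ig(0)\eta_j$ for all $i,j$. If some $\eta_i$ were non-zero, then $\nabla g(0)$ would be a multiple of the fixed sequence $(\ip{\eta_j,\eta_i})_j$ for every $g\in\N_0$. This is contrary to our assumption.
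\end{proof}

As a first consequence, $T$ can be a compression of a commuting row contraction only in a very rigid way.

\begin{lemma}\label{L:compress}
Let $\Q$ be a quotient module with $\adim\Q\geq2$. Let $R$ be a commuting row contraction on $\E$, and let $V:\Q\to\E$ be an isometry such that $V^*R_iV=T_i$ for all $i$. Then $R_i^*V=VT_i^*$ for all $i$.
\end{lemma}
\begin{proof}
Let $g\in\Q_0$. The vector $VT_i^*g$ is the projection of $R_i^*Vg$ onto the range of $V$. By \eqref{Eq:gleason},
\[
 \sum_i\|R_i^*Vg-VT_i^*g\|^2=\sum_i\|R_i^*Vg\|^2-\sum_i\|T_i^*g\|^2\leq\|g\|^2-\|g\|^2=0 .
\]
In view of Lemma \ref{L:basic}(iii), we may apply Lemma \ref{L:key} with $\N=\Q$ and $X=VP_\Q$.
\end{proof}

When $m=\infty$, the series in \eqref{Eq:defect} need not converge in norm, so a completely positive map need not respect it. We deal with this using Lemma \ref{L:basic}(iv).

\begin{theorem}\label{T:ucp}
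Let $\Q$ be a quotient module with $\adim\Q\geq2$. Let $\Phi:B(\Q)\to B(\Q)$ be a unital completely positive map such that $\Phi(T_i)=T_i$ for all $i$. Then $\Phi$ is the identity. Consequently, for every subspace $\B$ with $\cL_\Q\subset\B\subset B(\Q)$, the identity representation of $\rC^*(\B)$ is a boundary representation for $\B$.
\end{theorem}
\begin{proof}
Let $\Phi=V^*\pi(\cdot)V$ be a Stinespring representation. By Lemma \ref{L:compress}, we have $\pi(T_i)^*V=VT_i^*$ for all $i$. Therefore
\begin{equation}\label{Eq:bimod}
 \Phi\big(p_1(T)Yp_2(T)^*\big)=p_1(T)\Phi(Y)p_2(T)^*
\end{equation}
for all $Y\in B(\Q)$ and all polynomials $p_1,p_2$.

Put $E=\xi\otimes\xi$ and $C=E-\Phi(E)$. Since $G_n=I-E-\sum_{i\leq n}T_iT_i^*$, it follows from \eqref{Eq:bimod} that
\[
 0\leq\Phi(G_n)=G_n+C .
\]
Letting $n\to\infty$, we find $C\geq0$. Also $C\leq E$, so $C=cE$ for some $c\geq0$. Next, we apply $\Phi$ to the inequality $T_jG_nT_j^*\leq G_n$, use \eqref{Eq:bimod}, and let $n\to\infty$. This yields $cT_jET_j^*\leq cE$, that is,
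\[
 c|\partial_jg(0)|^2\leq c|g(0)|^2,\quad g\in\Q .
\]
By Lemma \ref{L:basic}(iii), we must have $c=0$, so that $\Phi(E)=E$.

By \eqref{Eq:bimod}, the map $\Phi$ now fixes each operator $p_1(T)\xi\otimes p_2(T)\xi$. As $\xi$ is cyclic, it fixes every compact operator. In particular, each finite-rank projection $P$ lies in the multiplicative domain of $\Phi$, and $P\Phi(Y)P=\Phi(PYP)=PYP$ for all $Y\in B(\Q)$. Hence $\Phi$ is the identity. The last assertion follows from Arveson's extension theorem and Lemma \ref{L:basic}(ii).
\end{proof}

\section{Scalar polynomials detect the affine dimension}\label{S:scalar}

Our next goal is Theorem \ref{T:main3}. The following example shows that it is not a formal consequence of the previous section.

\begin{example}\label{E:scalar}
Let $\Q=H^2_2$. Theorem \ref{T:ucp} and the boundary theorem imply that the quotient map by the compact operators is not completely isometric on $\cL_\Q$. Nevertheless, it is isometric there. Indeed, the norm, the essential norm and the spectral radius of $c_0I+c_1M_1+c_2M_2$ all equal $|c_0|+\|(c_1,c_2)\|$.

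Next, let $\Q=\spn\{1,z_1,z_2\}$, which is a jet module. The column with entries $T_1,T_2$ has norm $\sqrt2$, so von Neumann's inequality fails for matrix polynomials. We will see in Corollary \ref{C:vN} that it holds for scalar polynomials of every degree.
\qed
\end{example}

\subsection{From norm inequalities to intertwiners}\label{SS:Fock}
Let $m\geq2$. Let $\F$ be the full Fock space, with orthonormal basis $(e_u)$ indexed by the finite words in $m$ letters. The left and right creation operators are given by $L_ie_u=e_{iu}$ and $e_u\mapsto e_{ui}$. For a tuple $R$ and a word $u=i_1\cdots i_n$, we write $R_u=R_{i_1}\cdots R_{i_n}$. A \emph{free polynomial} is a polynomial in non-commuting variables.

As usual, we identify $H^2_m$ with the symmetric Fock space. This is the orthogonal complement in $\F$ of the vectors $e_u-e_v$, where $v$ is a rearrangement of $u$. It is invariant under each $L_i^*$, and $L_i^*|_{H^2_m}=M_i^*$.

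We require three known facts. Let $\mathfrak L$ be the unital algebra generated by $L=(L_i)$ that is closed in the weak operator topology.
\begin{enumerate}[{\rm (a)}]
\item Every non-zero cyclic invariant subspace for the right creation operators is the range of an isometry in $\mathfrak L$ (\cite[Theorem 2.1]{DP}, see also \cite{AP}).
\item If $W\in\mathfrak L$ and $We_\varnothing=\sum_uc_ue_u$, then the Ces\`aro means $\sum_{|u|<n}(1-|u|/n)c_uL_u$ have norm at most $\|W\|$ and converge strongly to $W$ \cite[Section 1]{DP}.
\item If $R$ is a row contraction on $\E$, then there is a tuple $V$ of isometries with pairwise orthogonal ranges, on a Hilbert space containing $\E$, such that $V_i^*|_\E=R_i^*$ \cite{popescu1989}. Moreover, $\|F(V)\|\leq\|F(L)\|$ for every free polynomial $F$ \cite{popescu1991}.
\end{enumerate}

The next lemma is a form of the factorization of Jury and Martin \cite{JM}, which was developed further by Aleman, Hartz, McCarthy and Richter \cite{AHMR}. In the language of the latter paper, $f$ is the free outer factor of $h$.

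\begin{lemma}\label{L:outer}
Let $\Q$ be a quotient module and let $h\in\Q$ be a unit vector. Then there are a unit vector $f\in\Q$ that is cyclic for $L$ on $\F$, and free polynomials $F_n$, such that $\|F_n(L)\|\leq1$ and $F_n(L)f\to h$.
\end{lemma}
\begin{proof}
By (a), the invariant subspace generated by $h$ under the right creation operators is the range of an isometry $W\in\mathfrak L$. Write $h=Wf$. Since $W$ commutes with the right creation operators, $f$ is cyclic for them. The space $\Q$ is invariant under each $L_i^*$, and hence under $W^*$, so $f=W^*h\in\Q$. In particular, $f$ is fixed by the unitary operator that reverses words. This unitary exchanges the left and right creation operators, so $f$ is cyclic for $L$.

If $m<\infty$, we take for $F_n(L)$ the Ces\`aro means of $W$. If $m=\infty$, the sums in (b) converge in norm, since the isometries $L_u$ with $|u|$ fixed have orthogonal ranges. In that case it suffices to truncate and rescale them.
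\end{proof}

We can now convert a scalar norm inequality into a module map that is isometric on a prescribed vector.

\begin{lemma}\label{L:transfer}
Let $\Q$ be a quotient module. Let $t$ be a commuting row contraction in a unital $\rC^*$-algebra $\mathfrak B$ such that $\|p(T)\|\leq\|p(t)\|$ for every scalar polynomial $p$. Then, for each unit vector $h\in\Q$, there are a unital $*$-representation $\pi:\mathfrak B\to B(\E)$ and a contraction $X:H^2_m\to\E$ such that
\[
 \|Xh\|=1\quad\text{and}\quad XM_i=\pi(t_i)X\ \text{ for all }i.
\]
\end{lemma}
\begin{proof}
Let $f$ and $F_n$ be as in Lemma \ref{L:outer}. By assumption, the functional $p(t)\mapsto\ip{p(T)f,h}$ is well defined and contractive. Extend it to a contractive functional on $\mathfrak B$. Any such functional has the form $\ip{\pi(\cdot)x,y}$, for a unital $*$-representation $\pi:\mathfrak B\to B(\E)$ and vectors $x,y$ in the closed unit ball of $\E$. Put $R_i=\pi(t_i)$, and let $V$ be as in (c). For every free polynomial $F$, we have
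\begin{equation}\label{Eq:moments}
 \ip{F(V)x,y}=\ip{F(R)x,y}=\ip{F(T)f,h}=\ip{F(L)f,h}.
\end{equation}
In particular, $\ip{F_n(V)x,y}\to1$. Since $\|F_n(V)\|\leq1$, we find
\[
 \|F_n(V)^*y-x\|^2\leq2-2\operatorname{Re}\ip{F_n(V)x,y}\to0 .
\]
Likewise, $F_n(L)^*h\to f$. Applying \eqref{Eq:moments} to the product $F_nF$ and letting $n\to\infty$, we obtain
\begin{equation}\label{Eq:states}
 \ip{F(V)x,x}=\ip{F(L)f,f}
\end{equation}
for every free polynomial $F$.

Let $u,v$ be words. The operator $V_u^*V_v$ equals $V_w$ if $v=uw$, equals $V_w^*$ if $u=vw$, and is zero otherwise. The same is true with $L$ in place of $V$. Hence \eqref{Eq:states} implies that $\ip{V_vx,V_ux}=\ip{L_vf,L_uf}$, and therefore
\[
 \|F(R)x\|=\|P_\E F(V)x\|\leq\|F(V)x\|=\|F(L)f\|.
\]
Because $f$ is cyclic for $L$, there is a contraction $Y:\F\to\E$ such that $YF(L)f=F(R)x$ for all $F$. It satisfies $YL_i=R_iY$. Moreover,
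\[
 \ip{Yh,y}=\lim_n\ip{F_n(R)x,y}=1,
\]
so $\|Yh\|=1$.

Finally, $Ye_u=R_uYe_\varnothing$ is unchanged when the letters of $u$ are rearranged, since $R$ is commuting. Thus $Y$ vanishes on $\F\ominus H^2_m$. For $g\in H^2_m$ we infer that $YM_ig=YL_ig=R_iYg$, and we may take $X=Y|_{H^2_m}$.
\end{proof}

\subsection{Tuples with monotone defects}\label{SS:monotone}
The spectral radius and the essential norm can be handled at the same time, by means of a weak form of hypercontractivity. We say that a commuting row contraction $t$ in a unital $\rC^*$-algebra has \emph{monotone defects} if
\[
 t_j\Big(1-\sum_{i\leq n}t_it_i^*\Big)t_j^*\leq1-\sum_{i\leq n}t_it_i^*
\]
for all $j$ and all finite $n$. This property is preserved by direct sums and by unital $*$-homomorphisms. If a tuple $R$ of operators has it, then taking strong limits gives
\begin{equation}\label{Eq:monotone}
 0\leq R_j\Delta R_j^*\leq\Delta,\quad\text{where }\Delta=I-\sum_iR_iR_i^*.
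\end{equation}

Two examples matter to us. First, any row contraction in a commutative $\rC^*$-algebra has monotone defects. Second, so does the image of $T$ in the Calkin algebra of an infinite-dimensional quotient module. Indeed, $I-\sum_{i\leq n}T_iT_i^*$ differs from $G_n$ by an operator of rank one, so Lemma \ref{L:basic}(iv) applies.

By a \emph{linear form} we mean a finite linear combination of the variables $z_i$.

\begin{lemma}\label{L:secondorder}
Let $\Q$ be a quotient module. Let $t$ be a commuting row contraction with monotone defects such that $\|p(T)\|\leq\|p(t)\|$ for every scalar polynomial $p$. Let $h\in\Q_0$ satisfy $\nabla h(0)\neq0$. If $\ell$ is a linear form with $\ip{h,\ell}=0$, then $\ip{h,\ell^2}=0$.
\end{lemma}
\begin{proof}
We may assume that $\|h\|=1$. Let $\pi$ and $X$ be as in Lemma \ref{L:transfer}, put $R_i=\pi(t_i)$, and let $\Delta$ be as in \eqref{Eq:monotone}. Consider the subspace
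\[
 \N=\ker(I-X^*X)=\{g\in H^2_m:\|Xg\|=\|g\|\}.
\]
Note that $h\in\N_0$.

Let $g\in\N_0$. Then $X^*R_i^*Xg=M_i^*X^*Xg=M_i^*g$, so \eqref{Eq:gleason} gives
\[
 \|g\|^2=\sum_i\|X^*R_i^*Xg\|^2\leq\sum_i\|R_i^*Xg\|^2\leq\|Xg\|^2=\|g\|^2 .
\]
Equality holds throughout. Hence $\ip{\Delta Xg,Xg}=0$, and the contraction $X^*$ preserves the norm of each vector $R_i^*Xg$. The latter fact means that $R_i^*Xg=XX^*R_i^*Xg=XM_i^*g$. Applying $X^*$, we see that $M_i^*g=X^*XM_i^*g$. In summary,
\begin{equation}\label{Eq:N0}
 M_i^*g\in\N,\quad R_i^*Xg=XM_i^*g,\quad\ip{\Delta Xg,Xg}=0\quad\text{for all }g\in\N_0\text{ and all }i.
\end{equation}

We claim that $\nabla g(0)\in\bC\nabla h(0)$ for every $g\in\N_0$. Suppose otherwise. Then Lemma \ref{L:key} shows that $R_i^*X=XM_i^*$ on all of $\N$. Choose $j$ with $\partial_jh(0)\neq0$, and put $g_1=M_j^*h$, so that $g_1(0)\neq0$. By \eqref{Eq:N0}, we have $g_1\in\N$ and $Xg_1=R_j^*Xh$. Using \eqref{Eq:monotone} and \eqref{Eq:N0}, we find
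\[
 0\leq\ip{\Delta Xg_1,Xg_1}\leq\ip{\Delta Xh,Xh}=0 .
\]
Consequently,
\[
 \|g_1\|^2=\|Xg_1\|^2=\sum_i\|R_i^*Xg_1\|^2=\sum_i\|XM_i^*g_1\|^2\leq\|g_1\|^2-|g_1(0)|^2 .
\]
This contradiction proves the claim.

Now let $g=M_\ell^*h$. Then $g\in\N$ by \eqref{Eq:N0}, and $g(0)=\ip{h,\ell}=0$. By the claim, $\nabla g(0)=c\nabla h(0)$ for some $c\in\bC$. Hence $\ip{h,\ell^2}=\ip{g,\ell}=c\ip{h,\ell}=0$.
\end{proof}

The rest of the argument is linear algebra.

\begin{theorem}\label{T:jet}
Let $\Q$ be a quotient module with $\adim\Q\geq2$. Assume that there is a commuting row contraction $t$ with monotone defects such that $\|p(T)\|\leq\|p(t)\|$ for every scalar polynomial $p$. Then $\Q$ is a jet module.
\end{theorem}
\begin{proof}
Fix a linear form $\ell$, and let
\[
 \G=\Q\ominus\spn\{\xi,\ell(T)\xi\}=\{h\in\Q_0:\ip{h,\ell}=0\}.
\]
Since $\dim\cL_\Q\geq3$ and $\xi$ is separating, some $T_j\xi$ lies outside $\spn\{\xi,\ell(T)\xi\}$. Thus $\{h\in\G:\nabla h(0)=0\}$ is a proper subspace of $\G$, and the functions $h\in\G$ with $\nabla h(0)\neq0$ span $\G$. By Lemma \ref{L:secondorder}, the vector $\ell(T)^2\xi=P_\Q\ell^2$ is orthogonal to $\G$. Hence it lies in $\spn\{\xi,\ell(T)\xi\}$, and so $\ell(T)^2\in\spn\{I,\ell(T)\}$. We conclude that every element of $\cL_\Q$ has a minimal polynomial of degree at most two.

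Suppose that one of these minimal polynomials has two distinct roots. Then $\cL_\Q$ contains an idempotent $P\neq0,I$. Let $A\in\cL_\Q$, and note that $A$ commutes with $P$. For large $s>0$, the restrictions of $A+sP$ to $\ran P$ and to $\ker P$ have disjoint spectra. The minimal polynomial of $A+sP$ is then the product of the minimal polynomials of the two restrictions, so both of these have degree one. It follows that $A\in\spn\{I,P\}$, which contradicts $\dim\cL_\Q\geq3$.

Thus, there are scalars $\lambda_i$ such that $N_i=T_i-\lambda_iI$ satisfies $N_i^2=0$. The operator $N_i+N_j\in\cL_\Q$ is nilpotent, so its square vanishes as well. Therefore $2N_iN_j=0$ for all $i,j$.
\end{proof}

Before drawing consequences, we make an observation about a jet module $\Q$. Let $N_i=T_i-\lambda_iI$, and let $\J$ be the closed span of the vectors $N_j\xi$. Since $\xi$ is cyclic, we have $\Q=\bC\xi+\J$. Each $N_i$ vanishes on $\J$, so
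\begin{equation}\label{Eq:jet}
 \ran N_i^*\subset\Q\ominus\J\quad\text{and}\quad\dim(\Q\ominus\J)\leq1 .
\end{equation}

\begin{corollary}\label{C:gap}
Let $\Q$ be a quotient module. If $\adim\Q\geq2$, then there is a scalar polynomial $p$ such that
\[
 \|p(T)\|>\max\{r(p(T)),\|p(T)\|_e\}.
\]
Whatever the affine dimension, $\rC^*(\A_\Q)$ contains the compact operators.
\end{corollary}
\begin{proof}
Let $\adim\Q\geq2$. If $\Q$ is a jet module, then some $N_i$ is non-zero. It is nilpotent and has rank one by \eqref{Eq:jet}, so we may take $p=z_i-\lambda_i$.

Otherwise, let $t_i$ be the direct sum of the function $z_i\in\ell^\infty(\ol{\bB_m})$ and the image of $T_i$ in the Calkin algebra. We omit the second summand if $\Q$ is finite-dimensional. Then $t$ has monotone defects, so by Theorem \ref{T:jet} there is a polynomial $p$ with
\[
 \|p(T)\|>\|p(t)\|=\max\Big\{\sup_{z\in\ol{\bB_m}}|p(z)|,\ \|p(T)\|_e\Big\}.
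\]
If $\chi$ is a character of $\A_\Q$, then $(\chi(T_i))_i\in\ol{\bB_m}$ by \eqref{Eq:row}. Hence $r(p(T))\leq\sup_{\ol{\bB_m}}|p|$, and the first statement follows.

Since $\rC^*(\A_\Q)$ is irreducible, the second statement holds once this algebra contains a single non-zero compact operator. If $\adim\Q\geq2$, the quotient map by the compact operators is not isometric on $\rC^*(\A_\Q)$, and so it is not injective. If $\adim\Q=1$, we use $I-SS^*$, with $S$ as in Lemma \ref{L:disc}. If $\adim\Q=0$, then $\Q$ is one-dimensional.
\end{proof}

We can also decide when the ball is a spectral set, or a complete spectral set, for $T$.

\begin{corollary}\label{C:vN}
Let $\Q$ be a quotient module, and consider the inequality
\begin{equation}\label{Eq:vN}
 \|p(T)\|\leq\sup_{z\in\bB_m}\|p(z)\|.
\end{equation}
\begin{enumerate}[{\rm (i)}]
\item It holds for all matrix polynomials if and only if $\adim\Q\leq1$.
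\item It holds for all scalar polynomials if and only if $\adim\Q\leq1$ or $\Q$ is a jet module.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $\adim\Q=0$, then $T$ is a point of $\ol{\bB_m}$. If $\adim\Q=1$, then $p(T)=(p\circ\iota)(S)$ for a contraction $S$ by Lemma \ref{L:disc}, and \eqref{Eq:vN} follows from the one-variable inequality.

Conversely, assume that \eqref{Eq:vN} holds for all matrix polynomials. By the theorems of Arveson and Stinespring, there are a unital $*$-representation $\pi$ of $\ell^\infty(\bB_m)$ and an isometry $V$ such that $T_i=V^*R_iV$, where $R_i=\pi(z_i)$. If $\adim\Q\geq2$, then $R_i^*V=VT_i^*$ by Lemma \ref{L:compress}. Compressing \eqref{Eq:monotone} by $V$ then gives $T_j(\xi\otimes\xi)T_j^*\leq\xi\otimes\xi$. This says that $|\partial_jg(0)|\leq|g(0)|$ for all $g\in\Q$ and all $j$, contrary to Lemma \ref{L:basic}(iii).

(ii) Necessity follows from Theorem \ref{T:jet}. For sufficiency, by (i) we may assume that $\Q$ is a jet module. Let $h\in\Q$ be non-zero. By \eqref{Eq:jet}, the space $\Q'=\bC h+(\Q\ominus\J)$ is a quotient module of dimension at most two, so $\adim\Q'\leq1$ by Lemma \ref{L:basic}(i). Applying (i) to $\Q'$, we obtain $\|p(T)^*h\|\leq\|h\|\sup_{\bB_m}|p|$ for every scalar polynomial $p$.
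\end{proof}

\section{Identifying the exceptional quotients}\label{S:class}

\subsection{General quotient modules}\label{SS:general}
Corollary \ref{C:gap} reduces our problem to one variable. There we use the two results mentioned in the introduction. If $\theta$ is a non-constant inner function, then the algebra $\{\psi(S_\theta):\psi\in H^\infty\}$ contains a non-zero compact operator \cite[Theorem 1]{MN}. If moreover $\dim(H^2\ominus\theta H^2)>1$, then the Gelfand transform of this algebra is not isometric \cite[Theorem 4.2]{clouatre2015}. The one-variable statement for the norm-closed algebra goes back to Arveson \cite{arveson1972}, and we include the short argument.

\begin{theorem}\label{T:class}
Let $\Q$ be a quotient module of $H^2_m$ with $\dim\Q>1$, where $1\leq m\leq\infty$.
\begin{enumerate}[{\rm (a)}]
\item For $\B=\A_\Q$, each of the statements {\rm (i)--(v)} of Theorem \ref{T:main1} holds if and only if $T=\iota(S)$, where $\iota$ is a disc embedding and $\bT\subset\sigma(S)$.
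\item For $\B=\M_\Q$, each of these statements holds if and only if $T=\iota(S)$, where $\iota$ is a disc embedding and $S$ is unitarily equivalent to the unilateral shift $S_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{C:gap}, Lemma \ref{L:general} applies to both algebras. In each case, it thus suffices to show that the stated condition implies (ii), and that it follows from either one of (i) and (v).

(a) Assume that $T=\iota(S)$ with $\bT\subset\sigma(S)$. By Lemma \ref{L:disc}, the operator $S$ is a contraction that generates $\A_\Q$. For each $\zeta\in\bT$, there is a character of $\A_\Q$ sending $S$ to $\zeta$. Since $\|p(S)\|\leq\max_{\zeta\in\bT}\|p(\zeta)\|$ for every matrix polynomial $p$, the Gelfand transform is completely isometric.

Conversely, assume (i) or (v). Then $\adim\Q=1$, by Corollary \ref{C:gap} and Lemma \ref{L:basic}(i). By Lemma \ref{L:disc}, we have $T=\iota(S)$ with $S$ unitarily equivalent to some $S_\theta$. Since $S$ is essentially normal, $\|p(S)\|_e\leq r(p(S))$ for each polynomial $p$. Under either assumption, we therefore have
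\[
 \|p(S)\|=\max_{w\in\sigma(S)}|p(w)|.
\]
Suppose that $\bT\not\subset\sigma(S)$. Then $\theta\neq0$, so $\sigma(S)$ is the union of a proper closed subset of $\bT$ and a subset of $\bD$ with no accumulation point in $\bD$. Such a set has empty interior and connected complement. By Lavrentiev's theorem, $p\mapsto p(S)$ extends to a unital contractive homomorphism on $C(\sigma(S))$, which must be a $*$-homomorphism. Then $S$ is normal, which contradicts Lemma \ref{L:basic}(ii) since $\dim\Q>1$.

(b) If $S$ is the unilateral shift, then $\M_\Q$ is completely isometrically isomorphic to the uniform algebra $H^\infty$, so (ii) holds. Conversely, assume that $\M_\Q$ satisfies (i) or (v). Then so does $\A_\Q$. By (a) and Lemma \ref{L:disc}, we have $T=\iota(S)$ with $S$ unitarily equivalent to some $S_\theta$. Thus $\M_\Q$ is unitarily equivalent to $\{\psi(S_\theta):\psi\in H^\infty\}$, and the two results quoted above force $\theta=0$.
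\end{proof}

For unitarily invariant spaces, the next statement is essentially \cite[Theorem 6.2]{CH}. Here, no symmetry or regularity is assumed.

\begin{corollary}\label{C:allCNP}
Let $\cH$ be a separable normalized complete Nevanlinna--Pick space on a set $\Omega$, with kernel $k$. Then $\rC^*(\M(\cH))$ contains the compact operators, and exactly one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item The identity representation is a boundary representation for $\M(\cH)$, and hence $\rC^*_e(\M(\cH))\cong\rC^*(\M(\cH))$.
\item There is a map $j:\Omega\to\bD$, whose range is a set of uniqueness for $H^2$, such that $k(x,y)=(1-j(x)\ol{j(y)})^{-1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $\dim\cH>1$. Let $\beta$ and $U$ be as in Subsection \ref{SS:CNP}, and put $\Q=U\cH$. The first claim follows from Corollary \ref{C:gap}. If (ii) holds, then $\M(\cH)$ is unitarily equivalent to $\M(H^2)$, so (i) fails.

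Conversely, assume that (i) fails. By Theorem \ref{T:class}(b), we have $T=\iota(S)$, where $\iota(w)=\mu+w\nu$ and $S$ is the unilateral shift. Each $Uk_x$ is a joint eigenvector for the $T_i^*$. Hence it is an eigenvector for $S^*$, with some eigenvalue $\ol{j(x)}\in\bD$, and $\beta(x)=\iota(j(x))$. Since $\beta$ vanishes somewhere, we have $\mu=0$ and $\|\nu\|=1$. This gives the formula for $k$. The eigenvectors $Uk_x$ span a dense subspace of $\Q$, so $j(\Omega)$ is a set of uniqueness for $H^2$.
\end{proof}

\subsection{The algebras $\A_\fa$ and $\M_\fa$}\label{SS:ideals}
It remains to express the conditions of Theorem \ref{T:class} in terms of the ideal.

\begin{lemma}\label{L:ideal}
Let $d<\infty$, let $\fa\subset\M(H^2_d)$ be a proper weak-$*$ closed ideal, and let $D=\iota(\bD)$ for a disc embedding $\iota$. Then $\fv_D\subset\fa$ if and only if $Z_\fa=\iota(S)$ for some operator $S$. In that case, $\supp\fa=\iota(\sigma(S))$, and $\fa=\fv_D$ if and only if $S$ is unitarily equivalent to $S_0$.
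\end{lemma}
\begin{proof}
Write $\iota(w)=\mu+w\nu$, and let $\ell(z)=\ip{z,\nu}/\|\nu\|^2$. The components of $z-\iota(\ell(z))$ belong to $\fv_D$. Thus, if $\fv_D\subset\fa$, then $Z_\fa=\iota(\ell(Z_\fa))$.

Conversely, let $Z_\fa=\iota(S)$. By Lemma \ref{L:disc}, the operator $S$ is unitarily equivalent to some $S_\theta$. The identity $\psi(Z_\fa)=(\psi\circ\iota)(S)$ holds for polynomials, and it extends to all multipliers by taking Fej\'er means. Therefore
\[
 \fa=\{\psi\in\M(H^2_d):\psi\circ\iota\in\theta H^\infty\}\supset\fv_D,
\]
with equality if $\theta=0$. On the other hand, if $\fa=\fv_D$, then for each $w\in\bD$ the kernel function at $\iota(w)$ lies in $\cH_\fa$ and is an eigenvector for $S^*$ with eigenvalue $\ol w$. Then $\bD\subset\sigma(S)$, so $\theta=0$.

Finally, $S$ belongs to the inverse closed algebra $\M_\fa$. Hence the values of the characters of $\M_\fa$ at $S$ make up $\sigma(S)$, and $\supp\fa=\iota(\sigma(S))$.
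\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
We identify $\cH_\fa$ with a quotient module $\Q$ as in \eqref{Eq:ident}. If $\cH=H^2_d$, then $T=Z_\fa$, and the result follows from Theorem \ref{T:class} and Lemma \ref{L:ideal}. It thus suffices to show that each of (i)--(v) forces $\cH=H^2_d$.

Assume that one of them holds. By Theorem \ref{T:class}, we have $\cL_\Q=\spn\{I,S\}$ for an operator $S$ with infinite spectrum. The powers of $S$ are then linearly independent. Since $\A_\fa\neq\bC I$, some $\fz_j$ is not a scalar, and so $\fz_j=c_0I+c_1S$ with $c_1\neq0$. Hence $\fz_j^n\notin\cL_\Q$ for $n\geq2$. By \eqref{Eq:ident}, this implies that $b_n=0$ for $n\geq2$. Therefore $a_n=b_1^n$, and regularity gives $b_1=1$. We conclude that $\cH=H^2_d$.
\end{proof}

\subsection{Hyperrigidity and the non-commutative Choquet boundary}\label{SS:hyper}
In this last subsection, $\cH$ is a maximal regular unitarily invariant complete Nevanlinna--Pick space, and $\fa\subset\M(\cH)$ is a proper weak-$*$ closed ideal. Let $q$ be the quotient map by the compact operators, and let $\bS_d$ be the unit sphere. We use the following results of Clou\^atre and Timko.
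\begin{enumerate}[{\rm (a)}]
\item The algebra $\A_\fa$ is hyperrigid if and only if $Z_\fa$ is essentially normal and the identity representation is a boundary representation for $\A_\fa$ \cite[Corollary 4.5]{CT}.
\item If $\dim\cH_\fa>1$, then the characters of $\rC^*(\A_\fa)$ are the maps $\pi_\zeta$ determined by $\pi_\zeta(Z_\fa)=\zeta$, for $\zeta\in\supp\fa\cap\bS_d$. Each is a boundary representation for $\A_\fa$ \cite[Theorem 4.1 and Lemma 3.6]{CT}.
\item If $\cH_\fa$ is infinite-dimensional, then $\rC^*_e(q(\A_\fa))$ is commutative \cite[Theorems 2.4 and 4.2]{CT}.
\end{enumerate}

\begin{corollary}\label{C:hyper}
With $\cH$ and $\fa$ as above, the following hold.
\begin{enumerate}[{\rm (i)}]
\item The algebra $\A_\fa$ is hyperrigid if and only if $Z_\fa$ is essentially normal and $(\cH,\fa)$ is not exceptional.
\item Let $\dim\cH_\fa>1$. Up to unitary equivalence, the boundary representations for $\A_\fa$ are the characters $\pi_\zeta$ with $\zeta\in\supp\fa\cap\bS_d$, together with the identity representation when $(\cH,\fa)$ is not exceptional.
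\end{enumerate}
\end{corollary}
\begin{proof}
(i) If $\dim\cH_\fa=1$, then $\supp\fa$ is a single point and both sides are true. Otherwise, combine (a) with Theorem \ref{T:main1}.

(ii) Since $\rC^*(\A_\fa)$ contains the compact operators, an irreducible representation that is not equivalent to the identity has the form $\rho\circ q$. If it is a boundary representation for $\A_\fa$, then $\rho$ is one for $q(\A_\fa)$. Hence $\rho$ factors through $\rC^*_e(q(\A_\fa))$, and it is a character by (c). The claim now follows from (b) and Theorem \ref{T:main1}.
\end{proof}

Already on the disc, this sets the Hardy space apart from all the others.

\begin{example}\label{E:Dirichlet}
Let $d=1$ and $\cH\neq H^2$; for instance, $\cH$ may be the Dirichlet space. We claim that $\A_\fa$ is hyperrigid for every proper weak-$*$ closed ideal $\fa$. The operator $I-Z_\fa Z_\fa^*$ is compact \cite[Lemma 3.5]{CT}. By Corollary \ref{C:hyper}, it suffices to check that $\dim\ker Z_\fa\leq1$, for then $Z_\fa$ is Fredholm and $q(Z_\fa)$ is unitary.

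This is clear if $\fa=\{0\}$, so assume otherwise. By regularity, the elements of $\cH$ that vanish at $0$ can be divided by $z$ in $\cH$, and hence the same is true in $\M(\cH)$. Let $n$ be the least order of vanishing at $0$ of an element of $\fa$, and choose $\psi=z^n\psi_1\in\fa$ with $\psi_1(0)=1$. Let $g\in\ker Z_\fa$, so that $zg\in[\fa\cH]$. If the coefficient of $z^n$ in $zg$ is zero, then $g=z^ng_1$ for some $g_1\in\cH$, and
\[
 g=\psi g_1+\frac{1-\psi_1}{z}\,zg\in[\fa\cH].
\]
Thus $g=0$. So this coefficient is an injective linear functional on $\ker Z_\fa$, and the claim follows.
\qed
\end{example}

We end with polynomial ideals. The preprint \cite[Theorem 1.1]{DFT2} of Ding, Fang and Tang asserts that, for every ideal $J\subset\bC[z_1,\ldots,z_d]$, the compression of the shift to $H^2_d\ominus\ol J$ is essentially normal. The second statement below relies on that result, and the first does not.

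\begin{corollary}\label{C:poly}
Let $\fa\subset\M(H^2_d)$ be a proper ideal that is the weak-$*$ closure of a polynomial ideal $J$, not necessarily homogeneous. Then the identity representation is a boundary representation for $\A_\fa$ if and only if $\fa$ is not the vanishing ideal of an affine disc. Granting \cite[Theorem 1.1]{DFT2}, the same condition is equivalent to the hyperrigidity of $\A_\fa$.
\end{corollary}
\begin{proof}
By Lemma \ref{L:ideal}, the pair $(H^2_d,\fv_D)$ is exceptional for every affine disc $D$. Conversely, assume that $\fv_D\subset\fa$ and $\partial D\subset\supp\fa$. Each $p\in J$ satisfies $p(Z_\fa)=0$, so it vanishes on $\supp\fa$. Hence it vanishes on $\partial D$, and thus on $D$. Therefore $\fa=\fv_D$. The first statement now follows from Theorem \ref{T:main1}, the one-dimensional case being trivial. Since $[\fa H^2_d]=\ol J$, the second follows from Corollary \ref{C:hyper}.
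\end{proof}

\end{document}
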